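\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\def\cO{{\mathcal{O}}}
\def\fm{{\mathfrak{m}}}
\def\FB{{\mathrm{FB}}}
\def\nFB{{\widetilde{\mathrm{FB}}}}
\def\der{{\partial}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Resolution of surface singularities by one or two F-blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic, all sufficiently high F-blowups of an
F-rational surface singularity are the minimal resolution. When the
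characteristic exceeds an explicit bound depending only on the dual graph,
the first F-blowup resolves any rational surface singularity, and two
normalized F-blowups resolve any normal surface singularity.
\end{abstract}

\maketitle

\section{Introduction}

For a variety $X$ of characteristic $p>0$, the $e$-th F-blowup $\FB_e(X)$ is
the smallest modification of $X$ on which $F^e_*\cO_X$ becomes locally free
modulo torsion. Yasuda \cite{Y} introduced it as a candidate for a canonical
resolution of singularities. He asked whether $\FB_e(X)$ is smooth for
$e\gg0$, whether the sequence of F-blowups stabilizes, and whether a smooth
variety is reached by iteration \cite[Questions 1.3 and 1.4]{Y}.

For surfaces, the main positive result is due to Hara \cite{H2}: high
F-blowups of an F-regular singularity are its minimal resolution. Such
singularities are quotients by linearly reductive group schemes, and Liedtke
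and Yasuda \cite{LY} recovered the theorem from the McKay correspondence.
Outside this class, the work has concentrated on special families. Hara,
Sawada and Yasuda \cite{HS,HSY} found rational double points in small
characteristic all of whose F-blowups are singular. They showed that a
rational singularity is resolved by iteration, in at most as many steps as
there are exceptional curves. They also described the F-blowups of simple
elliptic singularities, and the description was completed in \cite{H3}. These
F-blowups can be singular and need not stabilize. All of these computations
rest on decomposing $F^e_*\cO_X$ into indecomposable modules, which is out of
reach for a general singularity.

In this paper we treat general normal surface singularities without
decomposing $F^e_*\cO_X$. In the rational case we prove that \emph{in every
characteristic, $\FB_e(X)$ is the minimal resolution for $e\gg0$ whenever $X$
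is F-rational} (Theorem \ref{Frational}). This applies, for instance, to all
sandwiched singularities. We also attach an explicit number $p(\Gamma)$ to a
dual graph $\Gamma$, and show that \emph{for $p\ge p(\Gamma)$, any rational
singularity with graph $\Gamma$ has the minimal resolution as its $e$-th
F-blowup for every $e\ge1$} (Corollary \ref{rational}). So for any given
rational graph, singular F-blowups occur in only finitely many
characteristics.

For an arbitrary normal surface singularity with graph $\Gamma$ and
$p\ge p(\Gamma)$, we prove that \emph{the normalization $\nFB_e(X)$ of
$\FB_e(X)$ is F-rational for every $e\ge1$, and hence that
\[
\FB_{e'}\bigl(\nFB_e(X)\bigr)\ \text{ is smooth for } e'\gg0
\]}%
(Theorem \ref{twostep} and Corollary \ref{main}). Thus two steps suffice,
however large the multiplicity and the geometric genus are. For comparison,
Spivakovsky's theorem \cite{Sp} resolves a complex surface by some finite
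number of normalized Nash blowups. In any characteristic, the two-step
resolution works for $e\gg0$ as long as the parameter test module equals the
module of $2$-forms regular on a resolution. The number two is optimal. Some
hypothesis is also necessary, since in each fixed characteristic the number of
steps is unbounded (Section \ref{sharp}). We do not know whether the
normalization between the two steps can be omitted.

Our main tool, valid in any dimension, expresses the Cartier operator through
derivatives of the multiplication table of $\cO_X^{1/p^e}$. On the F-blowup
this table has regular entries. It follows that the forms in the parameter
test module vanish wherever a resolution is ramified over a high F-blowup.
Singular points of F-blowups are therefore confined to the base locus of the
canonical system. This also gives a sufficient condition for a divisor to
appear on F-blowups, a problem studied for toric varieties in \cite{CDY,CKY}.
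For surfaces we combine it with a version of Konno's theorem \cite{Kon} on the
fixed part of the canonical system, and with an effective form of the method
of Hara \cite{H1} and Mehta--Srinivas \cite{MS}.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic $p>0$ and
write $q=p^e$. Let $R$ be a domain essentially of finite type over $k$, whose
fraction field $K$ has transcendence degree $d$, and let $X=\Spec R$.

\subsection{F-blowups}

Let $Y\to X$ be a birational morphism with $Y$ integral. If $B\subset K$ is a
local ring of $Y$, then the corresponding stalk of the torsion-free pullback
of $F^e_*\cO_X$ is the $B$-module $B\cdot R^{1/q}\subset K^{1/q}$. We call $Y$
a \emph{flattening} of $R^{1/q}$ if all these modules are free. The F-blowup
$\FB_e(X)$ is the flattening through which every other one factors. It is
projective over $X$ and is an isomorphism over the smooth locus \cite{Y}. We
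denote its normalization by $\nFB_e(X)$.

\subsection{The Cartier operator and the parameter test module}

Let $x_1,\dots,x_d\in K$ satisfy $dx:=dx_1\wedge\dots\wedge dx_d\ne0$ in
$\Omega^d_{K/k}$. Then the monomials $x^{a/q}$ with $a\in\{0,\dots,q-1\}^d$
form a $K$-basis of $K^{1/q}$. The $e$-th iterate of the Cartier operator $C$
on $\Omega^d_{K/k}$ is given by
\begin{equation}\label{cartier}
C^e(h\,dx)=h_*\,dx,
\end{equation}
where $h_*\in K$ is the coefficient of $(x_1\cdots x_d)^{(q-1)/q}$ in
$h^{1/q}$. This operator does not depend on the $x_j$. It satisfies
$C^e(g^q\eta)=gC^e(\eta)$, and it preserves regular forms on smooth varieties.

Let $\Omega_R\subset\Omega^d_{K/k}$ be the $R$-module generated by the forms
$dx$ with $x_1,\dots,x_d\in R$. We put
\[
\tau_e(R)=C^e(\Omega_R).
\]
This is an $R$-module, and its formation commutes with localization. The next
lemma is standard. We include a proof because we need this particular
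description of the test module.

\begin{lmm}\label{tau}
The modules $\tau_e(R)$ form an ascending chain, which stabilizes at a
finitely generated module $\tau(R)$ with $C(\tau(R))=\tau(R)$. If $N$ is any
nonzero $R$-submodule of $\Omega^d_{K/k}$, then $\tau(R)\subset C^e(N)$ for
$e\gg0$.
\end{lmm}

\begin{proof}
The chain ascends because $dx=C((x_1\cdots x_d)^{p-1}dx)$. Its members consist
of forms regular on the smooth locus of the normalization of $X$. Such forms
make up a finitely generated $R$-module, so the chain stabilizes.

Let $dx\ne0$ with $x_j\in R$. Since $K$ is algebraic over $k(x)$, every
nonzero ideal of $R$ has nonzero intersection with $k[x]$. So $g\,dx\in N$ for
some $0\ne g\in k[x]$. Let $cx^a$ be a nonzero term of $g$. For $q>\deg g$,
formula \eqref{cartier} gives
\[
C^e\bigl((x_1\cdots x_d)^{q-1}x^{-a}g\,dx\bigr)=c^{1/q}dx.
\]
As $\Omega_R$ is finitely generated, we get $\Omega_R\subset C^e(N)$ for
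$e\gg0$. Applying a fixed high power of $C$ finishes the proof.
\end{proof}

For normal $R$, the lemma says that $\tau(R)$ is the smallest nonzero
$C$-stable submodule of the canonical module $\omega_R$, that is, the
\emph{parameter test module}. By Smith's theorem \cite{Sm} and local duality,
a normal Cohen--Macaulay $R$ is F-rational if and only if $\tau(R)=\omega_R$.

\subsection{Surface singularities}

By a \emph{normal surface singularity} we mean $X=\Spec R$, where $R$ is the
local ring of a normal surface at a closed point. Let $W\to X$ be a resolution
with exceptional curves $E_i$. A \emph{cycle} is an integral combination of
the $E_i$, and a divisor $D$ is \emph{nef} if $D\cdot E_i\ge0$ for all $i$. We
will use the following vanishing theorem, which holds in every characteristic
\cite[Theorem 10.4]{Kol}:
\begin{equation}\label{vanishing}
H^1(W,\cO_W(D))=0\quad\text{if $D-K_W$ is nef.}
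\end{equation}
On any modification of $X$, the functor $H^1$ is right exact on coherent
sheaves, because the fibers have dimension at most one.

The module $H^0(W,\omega_W)$ is independent of $W$, and
\[
\tau(R)\subset H^0(W,\omega_W)\subset\omega_R .
\]
The second inclusion is an equality if and only if $X$ is rational.

\begin{dfn}
We put $\delta(X)=\dim_k H^0(W,\omega_W)/\tau(R)$.
\end{dfn}

This number is finite, since $\tau=\omega$ on the smooth locus. The
singularity $X$ is F-rational if and only if it is rational and $\delta(X)=0$.

\section{F-blowups and the Cartier operator}

In this section the dimension $d$ is arbitrary. Fix a $K$-basis of $K^{1/q}$.
For $h\in K$, let $\rho(h)$ be the matrix of multiplication by $h^{1/q}$ in
this basis. Derivations of $K$ act on matrices entry by entry.

The following formula is in the spirit of Lipman's construction of residues
from Hochschild homology \cite{L2}. The use we make of it is suggested by the
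Yoneda pairing on tangent spaces of moduli of sheaves, as in Mukai's work
\cite{Mu}. Its proof involves no division, so it holds for every $p$.

\begin{prp}\label{trace}
Let $h,x_1,\dots,x_d\in K$ with $dx\ne0$, and let $\der_1,\dots,\der_d$ be
$k$-derivations of $K$. For any choice of the basis of $K^{1/q}$, we have
\[
\bigl\langle C^e(h\,dx),\der_1\wedge\dots\wedge\der_d\bigr\rangle
=\sum_{\sigma\in S_d}\sgn(\sigma)
\tr\bigl(\rho(h)\,\der_1\rho(x_{\sigma(1)})\cdots\der_d\rho(x_{\sigma(d)})\bigr).
\]
\end{prp}

\begin{proof}
We first show that the right side does not depend on the basis. Let $\Lambda$
be the tensor product over $K$ of the algebra of $q^d\times q^d$ matrices with
the exterior algebra on symbols $\theta_1,\dots,\theta_d$ of degree one. Put
$\Theta=\sum_j\rho(x_j)\theta_j$. The matrices $\rho(x_j)$ commute, so
$\Theta^2=0$. Hence the graded commutator $[\Theta,-]$ makes $\Lambda$ a
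differential graded algebra. Applying $\der_i$ to $\Theta^2=0$ shows that
$\der_i\Theta$ is a cocycle.

Define a linear form $T$ on the degree $d$ part of $\Lambda$ by
\[
T(M\theta_1\cdots\theta_d)=\tr(\rho(h)M).
\]
A coboundary of degree $d$ is a sum of terms
$[\rho(x_j),M]\,\theta_1\cdots\theta_d$. These are killed by $T$, because
$\rho(h)$ commutes with $\rho(x_j)$. The right side of the formula is
$T(\der_1\Theta\cdots\der_d\Theta)$, so it depends only on the cohomology
classes of the $\der_i\Theta$.

A change of basis replaces $\rho$ by $g^{-1}\rho g$ for an invertible matrix
$g$, and
\[
\der_i(g^{-1}\Theta g)
=g^{-1}\bigl(\der_i\Theta+[\Theta,(\der_ig)g^{-1}]\bigr)g .
\]
The outer conjugation does not affect the trace, and the inner correction is a
coboundary. This proves the independence.

We may now use the basis $\{x^{a/q}\}$. Here the entries of $\rho(x_j)$ are
$0$, $1$ and $x_j$. We have $\der_i\rho(x_j)=(\der_ix_j)N_j$, where $N_j$
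sends $x^{a/q}$ to $x^{a/q}/x_j^{(q-1)/q}$ if $a_j=q-1$, and to $0$ otherwise.
The $N_j$ commute. Their product sends $(x_1\cdots x_d)^{(q-1)/q}$ to $1$ and
kills the other basis elements. So the right side equals
\[
\det(\der_ix_j)\,\tr\bigl(\rho(h)N_1\cdots N_d\bigr)=\det(\der_ix_j)\,h_*,
\]
which is the left side by \eqref{cartier}.
\end{proof}

\begin{thm}\label{forms}
Let $Y\to X$ be a flattening of $R^{1/q}$, and let $\varphi\colon W\to Y$ be a
birational morphism with $W$ smooth. Let $\eta\in\tau_e(R)$.
\begin{enumerate}
\item If the tangent map of $\varphi$ at a $k$-point $w\in W$ is not
injective, then $\eta$ vanishes at $w$ as a section of $\omega_W$.
\item If $d=2$ and $\varphi$ contracts a curve $E\subset W$ to a $k$-point
$y$, then
\[
\ord_E(\eta)\ge2\ord_E(\fm_y)-1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By additivity we may assume that $\eta=C^e(h\,dx)$ with $h,x_j\in R$ and
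$dx\ne0$. Let $w\in W$ be a $k$-point, and put
$B=\cO_{Y,\varphi(w)}\subset\cO_{W,w}$. The ring $B\cdot R^{1/q}$ is free over
$B$, and we use a $B$-basis of it as our basis of $K^{1/q}$. Then $\rho(h)$
and all the $\rho(x_j)$ have entries in $B$.

(1) Choose a basis $\der_1,\dots,\der_d$ of the derivations of $\cO_{W,w}$
such that the value of $\der_1$ at $w$ lies in the kernel of the tangent map.
Then $\der_1(B)\subset\fm_w$. So every term in the sum of Proposition
\ref{trace} lies in $\fm_w$.

(2) Take a smooth point $w$ of $E$ and coordinates $s,t$ at $w$ with
$E=\{s=0\}$. Put $v=\ord_E(\fm_y)$. For $b\in B=k+\fm_y$ we have
$\ord_E(\der b/\der s)\ge v-1$ and $\ord_E(\der b/\der t)\ge v$. Now apply
Proposition \ref{trace} to $\der/\der s$ and $\der/\der t$.
\end{proof}

\begin{crl}\label{immersion}
Let $W\to X$ be a resolution, where $X$ is an affine variety or its
localization at a closed point. Let $U\subset W$ be the open set on which the
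rational map to $\FB_e(X)$ is defined and $\tau_e(R)$ generates $\omega_W$.
Then $U\to\nFB_e(X)$ is an open immersion. In particular, a prime divisor of
$W$ appears on $\nFB_e(X)$ if some form in $\tau_e(R)$ does not vanish along
it.
\end{crl}

\begin{proof}
By Theorem \ref{forms} (1), the morphism $U\to\FB_e(X)$ is unramified. So
$U\to\nFB_e(X)$ is quasi-finite and birational, and Zariski's main theorem
applies. For the last assertion, note that the rational map is defined in
codimension one.
\end{proof}

\section{F-blowups of rational surface singularities}

From now on $X=\Spec R$ is a normal surface singularity, and $\widetilde X$ is
its minimal resolution. For rational $X$ we use two known facts.
\begin{enumerate}
\item[(a)] $\FB_e(X)$ is normal and is dominated by $\widetilde X$
\cite[Section 3]{HSY}.
\item[(b)] A nef line bundle on $\widetilde X$ is generated by its global
sections \cite[Theorem 12.1]{L1}.
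\end{enumerate}

\subsection{The F-rational case}

\begin{thm}\label{Frational}
Let $X$ be an F-rational surface singularity in any characteristic $p>0$. Then
$\FB_e(X)\cong\widetilde X$ for every $e$ such that $\tau_e(R)=\omega_R$, and
hence for all $e\gg0$.
\end{thm}

\begin{proof}
The singularity is rational, so (a) gives a proper morphism
$\widetilde X\to\FB_e(X)=\nFB_e(X)$. Since the resolution is minimal,
$\omega_{\widetilde X}$ is nef. By (b) it is generated by
$H^0(\widetilde X,\omega_{\widetilde X})=\omega_R=\tau_e(R)$. Corollary
\ref{immersion} shows that the morphism is an open immersion, hence an
isomorphism.
\end{proof}

\subsection{Large characteristic}

Here we do not assume at first that $X$ is rational. Let $W\to X$ be a
resolution whose exceptional divisor $E=\sum E_i$ has simple normal crossings.
Its \emph{dual graph} $\Gamma$ records the genera of the $E_i$ and the numbers
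$E_i\cdot E_j$, so it determines the numbers $K_W\cdot E_i$. The intersection
form is negative definite, so there are cycles $Z=\sum z_iE_i$ with
\begin{equation}\label{Z}
(K_W+Z)\cdot E_i\le-3\quad\text{for all }i .
\end{equation}

\begin{dfn}
We let $p(\Gamma)$ be the minimum of $9\max_iz_i$ over the cycles $Z$
satisfying \eqref{Z}.
\end{dfn}

For reductions of a fixed complex singularity modulo large primes, the
equality $\delta=0$ goes back to \cite{H1,MS}. We follow their use of the
logarithmic Cartier operator, and keep track of both $p$ and $e$.

\begin{prp}\label{largep}
If $p\ge p(\Gamma)$, then $\tau_e(R)=H^0(W,\omega_W)$ for every $e\ge1$. In
particular, $\delta(X)=0$.
\end{prp}

\begin{proof}
Choose $Z$ as in \eqref{Z} with $9z_i\le p$ for all $i$. By adjunction,
\[
-Z\cdot E_i\ge K_W\cdot E_i+3\ge-E_i^2+1 .
\]
So the divisors $-Z$, $-Z-K_W$ and $E-Z$ are nef, and all $z_i$ are positive.

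\medskip\noindent\textbf{Claim 1.}
The sheaf $\Omega^1_W(-2Z)$ is globally generated, and $\omega_W(-3Z)$ is
generated by global sections that belong to $\Omega_R$.

\medskip
Let $w\in E$ be a closed point, and let $\sigma\colon W'\to W$ be its blowup,
with exceptional curve $G$. The divisor
\[
(-\sigma^*Z-2G)-K_{W'}=\sigma^*(-Z-K_W)-3G
\]
is nef by \eqref{Z}, since the $E_i$ are smooth. By \eqref{vanishing} and the
Leray spectral sequence, $H^1(W,\fm_w^2\cO_W(-Z))=0$. Hence there are
$u_0,u_1,u_2\in H^0(W,\cO_W(-Z))\subset R$ such that $u_0$ generates
$\cO_W(-Z)$ at $w$, and $u_1/u_0$ and $u_2/u_0$ are coordinates at $w$.
Consider the forms
\begin{gather*}
u_0\,du_j-u_j\,du_0=u_0^2\,d(u_j/u_0)\qquad(j=1,2),\\
u_0\,du_1\wedge du_2+u_1\,du_2\wedge du_0+u_2\,du_0\wedge du_1
=u_0^3\,d(u_1/u_0)\wedge d(u_2/u_0).
\end{gather*}
Multiplying all the $u_j$ by a function $\zeta$ multiplies these forms by
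$\zeta^2$ and $\zeta^3$, respectively. So they are global sections of
$\Omega^1_W(-2Z)$ and $\omega_W(-3Z)$. They generate these sheaves at $w$, and
the last form lies in $\Omega_R$. This proves the claim.

\medskip\noindent\textbf{Claim 2.}
$H^0(W,\omega_W(E-9Z))\subset\Omega_R$.

\medskip
Two general $k$-linear combinations $\eta_1,\eta_2\in\Omega_R$ of the sections
in Claim 1 generate $\omega_W(-3Z)$ along the curve $E$, hence on all of $W$.
Twisting their Koszul complex, we obtain an exact sequence
\[
0\to\cO_W(E-3Z-K_W)\to\cO_W(E-6Z)^{\oplus2}
\xrightarrow{(\eta_1,\eta_2)}\omega_W(E-9Z)\to0 .
\]
The first term has no $H^1$ by \eqref{vanishing}, because $(E-Z)+2(-Z-K_W)$ is
nef. So every section of $\omega_W(E-9Z)$ lies in $R\eta_1+R\eta_2$.

\medskip\noindent\textbf{Claim 3.}
The map $C\colon H^0(W,\omega_W(E-9Z))\to H^0(W,\omega_W)$ is surjective.

\medskip
We first check that the complex
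\[
F_*\bigl(\Omega^1_W(\log E)(-9Z)\bigr)\xrightarrow{\ d\ }
F_*\bigl(\omega_W(E-9Z)\bigr)\xrightarrow{\ C\ }\omega_W\to0
\]
is exact. At a point of $E$, take coordinates $s,t$ in which $E$ is $\{s=0\}$
or $\{st=0\}$. Let $a$ and $b$ be the coefficients of $9Z$ along $s=0$ and
$t=0$, except that we put $b=1$ in the first case. Then $1\le a,b\le p$, and
the middle term has the local basis
\[
s^\alpha t^\beta\,\frac{ds}{s}\wedge\frac{dt}{t},
\qquad a\le\alpha<a+p,\quad b\le\beta<b+p .
\]
The operator $C$ sends the element with $(\alpha,\beta)=(p,p)$ to
$ds\wedge dt$. For every other element, $p\nmid\alpha$ or $p\nmid\beta$. That
element is then a constant multiple of $d(s^\alpha t^\beta\,dt/t)$ or of
$d(s^\alpha t^\beta\,ds/s)$. This gives the exactness.

By Claim 1, $\Omega^1_W(-9Z)$ is a quotient of a direct sum of copies of
$\cO_W(-7Z)$. The quotient of $\Omega^1_W(\log E)(-9Z)$ by this subsheaf is
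$\bigoplus_i\cO_{E_i}(-9Z)$, a quotient of a direct sum of copies of
$\cO_W(-9Z)$. By \eqref{vanishing} and the right exactness of $H^1$, we get
$H^1(W,\Omega^1_W(\log E)(-9Z))=0$. Hence $H^1(W,\Ker C)=0$, which proves the
claim.

\medskip
Claims 2 and 3 give
$H^0(W,\omega_W)\subset\tau_1(R)\subset\tau_e(R)\subset H^0(W,\omega_W)$.
\end{proof}

Combining this with Theorem \ref{Frational}, we obtain

\begin{crl}\label{rational}
Let $X$ be a rational surface singularity with dual graph $\Gamma$. If
$p\ge p(\Gamma)$, then $\FB_e(X)\cong\widetilde X$ for every $e\ge1$.
\end{crl}

\section{F-blowups of arbitrary normal surface singularities}

If $X$ is not rational, its F-blowups may extract curves that are absent from
$\widetilde X$, and they may have new singular points that vary with $e$. We
will control these points without locating them.

\subsection{The fixed part of the canonical system}

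Konno \cite{Kon} proved that, for a complex surface singularity, the fixed
part of the canonical system supports only exceptional sets of rational
points. We need a quantitative version in characteristic $p$. The idea of
bounding a cohomology group by an intersection number comes from the work of
Konno and Mendes Lopes \cite{KML}. We write $p_a(D)=1-\chi(\cO_D)$.

\begin{lmm}\label{fixed}
Let $W\to X$ be any resolution, and let $D>0$ be a cycle on $W$. Then
\begin{enumerate}
\item $h^1(W,\omega_W(-D))\le-D^2-1$;
\item $p_a(D)\le\dim_kH^0(W,\omega_W)/H^0(W,\omega_W(-D))$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) We use induction on the positive integer $-D^2$. There is nothing to prove
if the cohomology group vanishes. Otherwise, by the theorem on formal
functions, there is a cycle $G>0$ with $H^1(G,\omega_W(-D)|_G)\ne0$. This
group is dual to $H^0(G,\cO_G(D+G))$. We take $G$ minimal with this property.

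For a component $E$ of $G$, consider the exact sequence
\[
0\to\cO_{G-E}(D+G-E)\to\cO_G(D+G)\to\cO_E(D+G)\to0 .
\]
By minimality the first term has no nonzero sections. So $H^0(\cO_G(D+G))$
embeds in $H^0(\cO_E(D+G))$, and therefore $(D+G)\cdot E\ge0$ for every such
$E$. Putting $n=(D+G)\cdot G\ge0$, we get
\[
h^1(\omega_W(-D)|_G)\le(D+G)\cdot E+1\le n+1 .
\]
Moreover, since $G^2\le-1$,
\[
-(D+G)^2=-D^2-2n+G^2\le-D^2-n-1 .
\]
So the induction hypothesis applies to $D+G$, and
\begin{align*}
h^1(\omega_W(-D))&\le h^1(\omega_W(-D-G))+n+1\\
&\le-(D+G)^2+n\le-D^2-1 .
\end{align*}

(2) By Riemann--Roch and adjunction,
\[
h^0(\omega_W|_D)\ge K_W\cdot D+\chi(\cO_D)=p_a(D)-D^2-1 .
\]
The cokernel of $H^0(\omega_W)\to H^0(\omega_W|_D)$ embeds in
$H^1(\omega_W(-D))$. By (1), the image of this map has dimension at least
$p_a(D)$.
\end{proof}

\subsection{Resolution in two steps}

The next lemma passes from rationality to F-rationality. For F-rational $X$ it
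is close to a theorem of Hara, Watanabe and Yoshida on Rees algebras
\cite[Theorem 3.1]{HWY}.

\begin{lmm}\label{inherit}
Suppose that $\delta(X)=0$. Let $Y\to X$ be a projective birational morphism,
where $Y$ is normal and has only rational singularities. Then $Y$ is
F-rational.
\end{lmm}

\begin{proof}
The parameter test modules of affine open sets glue to a coherent subsheaf
$\tau_Y\subset\omega_Y$, and $\omega_Y/\tau_Y$ has finite support. Write $Y$
as the blowup of an ideal $I\subset R$. The invertible ideal $I\cO_Y$ is
ample, so $H^1(Y,I^m\tau_Y)=0$ for some $m$. Applying Lemma \ref{tau} on a
finite affine cover, we see that
\[
C^n\colon F^n_*(I^m\tau_Y)\to\tau_Y
\]
is surjective for $n\gg0$. Hence $H^1(Y,\tau_Y)=0$.

Let $W$ be a resolution of $Y$. Since $Y$ has rational singularities and
$\delta(X)=0$, we have
\[
H^0(Y,\omega_Y)=H^0(W,\omega_W)=\tau(R)\subset H^0(Y,\tau_Y).
\]
The last inclusion holds because $\Omega_R\subset\Omega_B$ for every local
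ring $B$ of $Y$. It follows that $H^0(Y,\omega_Y/\tau_Y)=0$, so
$\tau_Y=\omega_Y$.
\end{proof}

A singularity is \emph{sandwiched} if it lies on a normal blowup of a smooth
surface. Such singularities are rational \cite[Proposition 1.2]{L1}, so they
are F-rational by the lemma. Theorem \ref{Frational} now gives

\begin{crl}
In every characteristic, the $e$-th F-blowup of a sandwiched singularity is
its minimal resolution for $e\gg0$.
\end{crl}

Recall that the \emph{fundamental cycle} of a singular point is the smallest
cycle $Z>0$ on its minimal resolution such that $-Z$ is nef. By Artin's
criterion \cite[Theorem 3]{A}, we have $p_a(Z)\ge0$, with equality if and only
if the point is rational.

\begin{thm}\label{twostep}
Let $X$ be a normal surface singularity in any characteristic $p>0$. Let $e$
be so large that $\tau_e(R)=\tau(R)$, and put $Y=\nFB_e(X)$.
\begin{enumerate}
\item The fundamental cycle $Z_y$ of any singular point $y\in Y$ satisfies
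$p_a(Z_y)\le\delta(X)$.
\item If $\delta(X)=0$, then $Y$ is F-rational, and $\FB_{e'}(Y)$ is the
minimal resolution of $Y$ for all $e'\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $W$ be the minimal resolution of $Y$. It is also a resolution of $X$.
Since $y$ lies over the closed point of $X$, we may regard $Z_y$ as a cycle
for $W\to X$.

For $0\ne b\in\fm_y$, let $D_b$ be the part of the divisor of $b$ on $W$ that
lies over $y$. Then $D_b>0$, and $D_b\cdot E\le0$ for every curve $E$ over
$y$. So $D_b\ge Z_y$. Thus, if $z\ge1$ is the coefficient of such a curve $E$
in $Z_y$, then $\ord_E(\fm_y)\ge z$.

The surface $Y$ is a flattening of $R^{1/q}$. By Theorem \ref{forms} (2),
every form in $\tau_e(R)=\tau(R)$ vanishes along $E$ to order at least
$2z-1\ge z$. Therefore
\[
\tau(R)\subset H^0(W,\omega_W(-Z_y))\subset H^0(W,\omega_W),
\]
and Lemma \ref{fixed} (2) gives $p_a(Z_y)\le\delta(X)$.

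(2) By (1) and Artin's criterion, $Y$ has only rational singularities. It is
then F-rational by Lemma \ref{inherit}. Finally, we apply Theorem
\ref{Frational} to each of its finitely many singular points.
\end{proof}

By Proposition \ref{largep}, the hypotheses on $e$ and $\delta(X)$ hold for
all $e\ge1$ in large characteristic. Thus we have

\begin{crl}\label{main}
Let $X$ be any normal surface singularity with dual graph $\Gamma$, and
suppose that $p\ge p(\Gamma)$. Then for every $e\ge1$, the surface $\nFB_e(X)$
is F-rational, and $\FB_{e'}(\nFB_e(X))$ is smooth for $e'\gg0$.
\end{crl}

\subsection{Sharpness}\label{sharp}

The second step in Corollary \ref{main} cannot be dropped.

\begin{exa}
Let $X$ be a simple elliptic singularity whose exceptional curve $E$ is
supersingular with $E^2=-1$. Such singularities exist for every $p$, and their
graph has $p(\Gamma)=36$. By \cite[Section 4.2]{HSY}, the surface $\nFB_e(X)$
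has a point of type $A_{p^e-2}$. So for $p\ge p(\Gamma)$, no single normalized
F-blowup resolves $X$.
\end{exa}

A very negative self-intersection number does not help either. The first arXiv
version of \cite{HSY} asks whether the F-blowups of a cone of sufficiently
large degree over a curve are the minimal resolution. If all $e\ge1$ are
allowed, the answer is negative, even for degrees prime to $p$.

\begin{exa}
Let $E$ be an ordinary curve of genus $g\ge2$ with a point $P_0$. Let
$n=p^a+1\ge2g$ and $L=\cO_E(nP_0)$, and let $X$ be the cone with coordinate
ring $\bigoplus_{m\ge0}H^0(E,L^m)$. Its minimal resolution is a line bundle
$\pi\colon\widetilde X\to E$. Let $e$ be an odd multiple of $a$, so that
$i=(q+1)/n$ is an integer. We show that $\widetilde X$ does not even dominate
$\FB_e(X)$.

Following \cite[Section 4]{HSY}, consider the direct summand
\[
M=\bigoplus_{m\ge0}H^0(E,L^m\otimes F^e_*L^i)
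\]
of $F^e_*\cO_X$. For $m\ge1$ the bundle $L^m\otimes F^e_*L^i$ is globally
generated, because $H^1(L^{i+mq}(-qP))=0$ for all $P\in E$. So the
torsion-free pullback of $M$ to $\widetilde X$ is the kernel of the surjection
$\pi^*F^e_*L^i\to\Coker\alpha$, where
$\alpha\colon H^0(L^i)\otimes\cO_E\to F^e_*L^i$ is the evaluation map.

Suppose that this kernel is locally free. Then $\Coker\alpha$ has positive
depth, so it is locally free on $E$, and $h^0(L^i(-qP))$ is independent of
$P$. Its value at $P_0$ is $h^0(\cO_E(P_0))=1$. So for every $P$ there is a
point $Q$ with $-q(P-P_0)\sim Q-P_0$. Thus multiplication by $-q$ on the
Jacobian restricts to a nonconstant self-map of $E$. This self-map is purely
inseparable by the Hurwitz formula. Then multiplication by $q$ on the Jacobian
is purely inseparable too, which is impossible for an ordinary curve.
\end{exa}

Finally, no bound on the number of steps holds for all singularities of a
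fixed characteristic. We use the observation of \cite{HS} that the F-blowups
of a Frobenius sandwich can be computed from its smooth cover. For $p=2$, the
singularities below are the rational double points $D^0_{4m}$ treated in
\cite{HSY}.

\begin{prp}
For every $p$ and $n$, there is a normal surface singularity of characteristic
$p$ that is not resolved by any sequence of $n$ F-blowups, normalized or not.
\end{prp}

\begin{proof}
For $m\ge1$, put
\[
R_m=k[x^p,\,y^p,\,x^{pm}y-xy^p]\subset S=k[x,y].
\]
This is the hypersurface $w^p=u^{pm}v-uv^p$. It is singular exactly at the
origin, so it is normal. We claim that for every $e\ge1$, the surface
$\FB_e(\Spec R_{pm})$ has a point whose local ring is that of $R_m$ at the
origin. Then $R_{p^n}$ is the required example.

Write $R=R_{pm}$. The ring $R^{1/q}$ is finite over $S$ and Cohen--Macaulay,
so it is locally free over $S$. Since $\Spec S\to\Spec R$ is a homeomorphism,
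the $R$-modules $R^{1/q}$ and $S$ have the same flattenings.

Put $y'=y/x^{pm}$, $h=x^{pm}y'-xy'^p$ and $R'=k[x^p,y'^p,h]\cong R_m$. The
third generator of $R$ equals $x^{p^2m}h$, so $R\subset R'$ is a birational
extension. We have
\begin{equation}\label{y}
y=h+y'^p\cdot x .
\end{equation}
Hence $R'\cdot S=R'[x]$, which is free over $R'$ with basis
$1,x,\dots,x^{p-1}$. This gives a morphism $\Spec R'\to\FB_e(\Spec R)$.

Let $B'$ be the local ring of $R'$ at the origin, and let $B\subset B'$ be the
local ring at its image. The module $B\cdot S$ is free, and the elements
$1,x,\dots,x^{p-1}$ become a basis after the local extension $B\to B'$. So
they are already a basis over $B$. By \eqref{y}, both $h$ and $y'^p$ lie in
$B$. Hence $R'\subset B$, and $B=B'$.
\end{proof}

\noindent\textbf{Question.}
If $\delta(X)=0$, is $\FB_e(X)$ normal for $e\gg0$? A positive answer would
remove the normalization from Theorem \ref{twostep}.

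\end{document}
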